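# RECOVERING STURM–LIOUVILLE-TYPE OPERATORS WITH VARIABLE DELAY FROM ONE SPECTRUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $-y''(x)+q(x)y(\varphi(x))=\lambda y(x)$ with $0<\varphi(x)\le x$. We prove that the Dirichlet spectrum alone determines an arbitrary complex integrable potential whenever the delay $x-\varphi(x)$ is an injective function. This settles the uniqueness question for the homogeneous delay $\varphi(x)=\alpha x$, where one spectrum was known to suffice only for small or specially restricted potentials. For a class of increasing delays that includes the homogeneous one, we treat all separated boundary conditions. Under Dirichlet and Neumann conditions we also obtain a reconstruction algorithm, a solvability criterion and uniform Lipschitz stability. In contrast, for every constant delay below $2\pi/5$ we construct different smooth real potentials that share the spectra of all two-point problems.

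## 1. Introduction and main results

This paper concerns the recovery of the potential $q(x)$ in the equation with retarded argument

$$-y''(x)+q(x)y(\varphi(x))=\lambda y(x),\qquad 0<x<\pi, \tag{1}$$

where $\varphi$ is a given function with $0\le\varphi(x)\le x$. We call $\tau(x):=x-\varphi(x)$ the *delay*. The direct spectral theory of (1) is classical [2]. The inverse theory has been developed mainly for three choices of $\varphi$.

For $\tau=0$, two spectra determine the potential by Borg's theorem [1]. One spectrum does not, since $q(x)$ and $q(\pi-x)$ have the same Dirichlet eigenvalues.

For a constant delay $a$, with $q=0$ on $(0,a)$, two spectra suffice if $a\ge2\pi/5$, see [3–5]. Djurić and Buterin [6–8] showed that this fails for every smaller $a>0$ when the common boundary condition is of Dirichlet or Neumann type. Buterin, Malyugina and Shieh [9] studied quadratic pencils with two large constant delays. They wrote the characteristic functions as Fourier transforms and regarded the resulting kernels as a *main equation* for the coefficients. The delay shifts the supports of its nonlinear terms, so the equation can be solved piece by piece. Solvability is then expressed through restrictions on exponential type.

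The third choice is the homogeneous delay $\varphi(x)=\alpha x$, $0<\alpha<1$. Here the characteristic function contains terms of all degrees in $q$. Pikula, Vladičić and Marković [10] treated the recovery of an absolutely continuous potential from two spectra, and a Volterra equation for a two-spectra problem was announced in [11]. For one spectrum, we know of three results:

- Pikula, Vladičić and Nedić [12] obtained uniqueness for potentials satisfying certain functional relations.
- Djurić obtained it for potentials vanishing on $(0,\alpha\pi)$, where the problem is linear. We quote this result from [14, Section 5].
- Polyakov [14, Theorem 16], working on the unit interval and with any even order, obtained it when $\|q\|_{L_\infty}\le\varepsilon\sqrt\alpha$ with some $\varepsilon<1/(12\pi)$. He also requires a non-degeneracy condition on the difference of the two potentials. Related asymptotics are given in [13].

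As far as we know, it has remained open whether one spectrum determines an arbitrary potential. We prove that it does, for every $\alpha\in(0,1)$ and in fact for every injective delay. To this end we carry the main-equation approach of [9] over to variable delays.

Let $\varphi$ be a Borel function and let $q\in L(0,\pi)$ be complex-valued. Fix $\nu,j\in\{0,1\}$ and $h,H\in\mathbb C$. Denote by ${\cal L}_{\nu,j}(q)$ the problem for (1) with the conditions $U_\nu(y)=V_j(y)=0$, where

$$U_0(y)=y(0),\quad U_1(y)=y'(0)-hy(0),\quad V_0(y)=y(\pi),\quad V_1(y)=y'(\pi)+Hy(\pi).$$

Its spectrum $\Lambda=\{\lambda_n\}$ consists of the zeros of the characteristic function $\Delta(\lambda)=\Delta(\lambda;q)$ defined in Section 2, counted with multiplicity.

We call $\varphi$ *regular* if it is absolutely continuous and, for some $c>0$,

$$c\le\varphi'(x)\le1-c\quad\text{a.e. on }(0,\pi). \tag{2}$$

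By the *regular case* we mean that $\varphi$ is regular, $q\in L_2(0,\pi)$ and $h=H=0$. Put $\rho_n^0=n-(\nu+j)/2$, $\lambda_n^0=(\rho_n^0)^2$ and $\Lambda^0=\{\lambda_n^0\}_{n\ge1}$.

**Theorem 1.** *In the regular case, the eigenvalues can be numbered so that*

$$\lambda_n=\lambda_n^0+\varkappa_n,\qquad n\ge1,\qquad\{\varkappa_n\}\in l_2. \tag{3}$$

The data $\varphi,\nu,j,h,H$ are assumed known in the following problem.

**Inverse Problem 1.** Find $q(x)$ from the spectrum of the single problem ${\cal L}_{\nu,j}(q)$.

Our main result needs neither continuity nor monotonicity of the delay.

**Theorem 2.** *Let $\varphi(x)>0$ a.e., and let $\tau$ be injective outside a set of measure zero. Then the spectrum of ${\cal L}_{0,0}(q)$ uniquely determines $q\in L(0,\pi)$.*

Neither hypothesis can be omitted. Where $\varphi=0$, the potential does not enter the Dirichlet problem, and the failure for $\tau=0$ was noted above. Other boundary conditions are covered by the next theorem.

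**Theorem 3.** *Let $\tau$ be strictly increasing, and let $\varphi(x)\ge cx$ with some $c>0$. Then, for any $\nu,j,h,H$, the spectrum of ${\cal L}_{\nu,j}(q)$ uniquely determines $q\in L(0,\pi)$.*

Both theorems apply to $\varphi(x)=\alpha x$.

Let $\Delta^0(\lambda):=\Delta(\lambda;0)$ and $\lambda=\rho^2$. For $h=H=0$ and $\nu+j=0,1,2$, this function equals $\rho^{-1}\sin\rho\pi$, $\cos\rho\pi$ and $-\rho\sin\rho\pi$, respectively. For any complex sequence $\Lambda$ of the form (3), put

$$\Delta_\Lambda(\lambda):=\Delta^0(\lambda)\prod_{n=1}^\infty\frac{\lambda_n-\lambda}{\lambda_n^0-\lambda}. \tag{4}$$

**Theorem 4.** *The following holds in the regular case.*

*(i) For every sequence $\Lambda$ of the form (3), there is exactly one $q_\Lambda\in L_2(0,\pi)$ such that the entire function $\Delta_\Lambda(\rho^2)-\Delta(\rho^2;q_\Lambda)$ of $\rho$ has exponential type at most $\varphi(\pi)$.*

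*(ii) A complex sequence $\Lambda$ is the spectrum of ${\cal L}_{\nu,j}(q)$ for some $q\in L_2(0,\pi)$ if and only if it can be numbered as in (3) and the function in (i) vanishes identically. In this case $q=q_\Lambda$.*

The potential $q_\Lambda$ is produced by a convergent iteration (Algorithm 1). It depends stably on $\Lambda$, even when $\Lambda$ is not a spectrum.

**Theorem 5.** *In the regular case, for each $r>0$ there is a constant $C_r$ such that*

$$\|q_\Lambda-q_{\tilde\Lambda}\|_{L_2(0,\pi)}\le C_r\|\Lambda-\tilde\Lambda\|_{l_2}$$

*whenever $\|\Lambda-\Lambda^0\|_{l_2}\le r$ and $\|\tilde\Lambda-\Lambda^0\|_{l_2}\le r$.*

The mechanism behind Theorem 2 is as follows. The value $q(x)$ enters the main equation first at the point $\tau(x)$, and again at a later point $\sigma(x)$. For a constant delay all the first entries merge, whereas for an injective delay they stay apart. The new ingredient is Lemma 3, which controls all nonlinear terms by the mass carried by the intervals $(\tau(x),\sigma(x)]$. The resulting Volterra structure resembles that of integro-differential operators of convolution type, for which one spectrum also suffices [15, 16].

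Section 2 represents the characteristic function as a Fourier transform and proves Theorem 1. Section 3 is devoted to the main equation, and Section 4 to Theorems 2 and 3. The products (4) are studied in Section 5, and Theorems 4 and 5 are proved in Section 6. Appendix A gives a partial extension to higher even orders. Appendix B shows that, for a constant delay $a<2\pi/5$, even the spectra of all two-point problems together do not determine the potential.

## 2. Fourier representation of the characteristic function

Put

$$u_0(x)=v_0(x)=\frac{\sin\rho x}\rho,\qquad u_1(x)=\cos\rho x+hu_0(x),\qquad v_1(x)=\cos\rho x+Hu_0(x).$$

Let $Y$ be the solution of (1) with the same initial data at zero as $u_\nu$. Equivalently,

$$Y(x)=u_\nu(x)+\int_0^xu_0(x-\xi)q(\xi)Y(\varphi(\xi))\,d\xi. \tag{5}$$

Since $\varphi(\xi)\le\xi$, successive approximations converge locally uniformly in $\lambda$ and give the only solution of (5). Hence the eigenvalues of ${\cal L}_{\nu,j}(q)$ are the zeros of the entire function $\Delta(\lambda):=V_j(Y)$.

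For a complex measure $m$, we write $|m|$ for its variation, $\|m\|$ for the total mass of $|m|$, and $\widehat m(\rho)=\int e^{i\rho t}\,dm(t)$. Let $\delta_t$ be the unit mass at $t$, and let $\chi_l$ be the measure with density $1/2$ on $(0,2l)$. Put

$$\mathfrak a_l=\delta_0-(-1)^\nu\delta_{2l}+2\nu h\chi_l,\qquad \mathfrak b_l=\delta_0-(-1)^j\delta_{2l}+2jH\chi_l.$$

For $k\ge1$, consider the set

$$\Omega_k=\{\xi\in(0,\pi)^k:\ \xi_s<\varphi(\xi_{s+1}),\ s=1,\dots,k-1\}.$$

It lies in the simplex $\xi_1<\dots<\xi_k$. For $\xi\in\Omega_k$, define

$$l_0=\varphi(\xi_1),\qquad l_s=\varphi(\xi_{s+1})-\xi_s\quad(0<s<k),\qquad l_k=\pi-\xi_k,\qquad T=\sum_{s=1}^k\tau(\xi_s).$$

Then $T+l_0+\dots+l_k=\pi$. Therefore the measure

$$G_k(\xi):=\delta_T*\mathfrak a_{l_0}*\chi_{l_1}*\dots*\chi_{l_{k-1}}*\mathfrak b_{l_k} \tag{6}$$

is supported in $[T,2\pi-T]$. With $K=(2+2\pi|h|)(2+2\pi|H|)$, we have $\|G_k\|\le K\pi^{k-1}$. For $k\ge2$, the measure $G_k$ has a density bounded by $K\pi^{k-2}/2$.

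Finally, for an entire function $\Phi(\lambda)$, put

$${\cal F}\Phi(\rho):=4(-i\rho)^{2-\nu-j}e^{i\rho\pi}\Phi(\rho^2).$$

**Lemma 1.** *We have ${\cal F}(\Delta-\Delta^0)=\widehat m$, where the measure $m$ on $[0,2\pi]$ is given by*

$$m=\sum_{k=1}^\infty m_k,\qquad m_k=\int_{\Omega_k}q(\xi_1)\cdots q(\xi_k)\,G_k(\xi)\,d\xi. \tag{7}$$

*Proof.* Iterating (5) and applying $V_j$, we obtain

$$\Delta-\Delta^0=\sum_{k=1}^\infty\int_{\Omega_k}q(\xi_1)\cdots q(\xi_k)\,u_\nu(l_0)u_0(l_1)\cdots u_0(l_{k-1})v_j(l_k)\,d\xi.$$

A direct calculation gives

$$\widehat\chi_l=e^{i\rho l}u_0(l),\qquad\widehat{\mathfrak a}_l=2(-i\rho)^{1-\nu}e^{i\rho l}u_\nu(l),\qquad\widehat{\mathfrak b}_l=2(-i\rho)^{1-j}e^{i\rho l}v_j(l).$$

Since $e^{i\rho\pi}=e^{i\rho T}\prod_{s=0}^ke^{i\rho l_s}$, the operation ${\cal F}$ turns the $k$-th term into $\widehat m_k$. The series (7) converges in norm, because $\|m_k\|\le K\pi^{k-1}\|q\|_L^k/k!$. $\Box$

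**Lemma 2.** *The spectrum determines $\Delta$ and $m$. In the regular case, $m$ has a density $w_q\in L_2(0,2\pi)$, and*

$${\cal F}\Delta(\rho)=-2i\rho\big(1-(-1)^{\nu+j}e^{2i\rho\pi}\big)+\int_0^{2\pi}w_q(t)e^{i\rho t}\,dt. \tag{8}$$

*Proof.* By Lemma 1, the order of $\Delta(\lambda)$ is at most $1/2$. By Hadamard's theorem, its zeros determine it up to a constant factor. As $\eta\to+\infty$, we have ${\cal F}\Delta^0(i\eta)\sim2\eta$, while $\widehat m(i\eta)$ stays bounded. Thus $\Delta/\Delta^0\to1$ as $\lambda\to-\infty$, which fixes the factor. Then $m$ is determined by $\widehat m$.

In the regular case, the first term in (8) is ${\cal F}\Delta^0$. The measure $m_1$ is a linear combination of the images of $q(x)\,dx$ under the bi-Lipschitz maps

$$\tau(x),\qquad x+\varphi(x),\qquad 2\pi-x-\varphi(x),\qquad 2\pi-\tau(x).$$

So it has a square-integrable density. The sum of the remaining $m_k$ has a bounded density. $\Box$

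*Proof of Theorem 1.* Apply Rouché's theorem to (8) on the circles $|\rho|=n+1/4$ and on small circles around the points $\rho_n^0$. It shows that the zeros can be numbered as $\lambda_n=\rho_n^2$, where $\rho_n=\rho_n^0+\varepsilon_n$ and $\varepsilon_n\to0$. Substitution into (8) gives

$$2i\rho_n(1-e^{2i\pi\varepsilon_n})=\widehat m(\rho_n)=\widehat m(\rho_n^0)+O(\varepsilon_n).$$

Hence $n\varepsilon_n=O(|\widehat m(\rho_n^0)|)$ for large $n$. By Bessel's inequality, $\{n\varepsilon_n\}\in l_2$, and (3) follows. $\Box$

## 3. The main equation

Denote by $\psi_*g$ the image of the measure $g(x)\,dx$ under a map $\psi$. Put

$$d(x)=\min\{\varphi(x),\pi-x\},\qquad\sigma(x)=\tau(x)+2d(x)=\min\{x+\varphi(x),\,2\pi-x-\varphi(x)\}.$$

Then $\tau\le\sigma\le\pi$. According to (6), the measure $G_1(x)$ is the sum of

$$\delta_{\tau(x)}-(-1)^\nu\delta_{x+\varphi(x)}-(-1)^j\delta_{2\pi-x-\varphi(x)}+(-1)^{\nu+j}\delta_{2\pi-\tau(x)}$$

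and a measure $G_1'(x)$ with a uniformly bounded density supported in $[\tau(x),2\pi]$. The latter vanishes if $\nu h=jH=0$.

Of the last three atoms, only the one at $\sigma(x)$ can lie in $[0,\pi)$. Therefore

$$m=\tau_*q-\sigma_*(\epsilon q)+N(q)\quad\text{on }[0,\pi). \tag{9}$$

Here $\epsilon(x)=(-1)^\nu$ if $x+\varphi(x)<\pi$, and $\epsilon(x)=(-1)^j$ otherwise, while

$$N(q):=\int_0^\pi q(x)G_1'(x)\,dx+\sum_{k\ge2}m_k.$$

We call (9) the *main equation* of Inverse Problem 1.

Let $\tilde q$ be a second potential, and mark the related objects with a tilde. Put $p=q-\tilde q$ and

$$M(t)=\int_{\{\tau<t\}}|p(x)|\,dx,\qquad D(t)=\int_{\{\tau<t\le\sigma\}}|p(x)|\,dx.$$

**Lemma 3.** *There is a constant $C$, depending only on $h$, $H$, $\|q\|_L$ and $\|\tilde q\|_L$, such that*

$$|N(q)-N(\tilde q)|([0,t))\le C\int_0^tM(z)\,dz,\qquad0\le t\le\pi. \tag{10}$$

*If $\nu=j=0$, then the stronger estimate*

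$$|N(q)-N(\tilde q)|([0,t))\le C\int_0^tD(z)\,dz,\qquad0\le t\le\pi, \tag{11}$$

*holds.*

*Proof.* With $Q=\max\{|q|,|\tilde q|\}$, we have

$$\Big|\prod_sq(\xi_s)-\prod_s\tilde q(\xi_s)\Big|\le\sum_{s=1}^k|p(\xi_s)|\prod_{s'\ne s}Q(\xi_{s'}). \tag{12}$$

Fix $t$ and $k\ge2$. Suppose that a function $g\ge0$ and a number $c_k$ satisfy

$$|G_k(\xi)|([0,t))\le c_k\,g(\xi_s)\quad\text{for all }\xi\in\Omega_k\text{ and all }s=1,\dots,k. \tag{13}$$

The function $\sum_sg(\xi_s)|p(\xi_s)|\prod_{s'\ne s}Q(\xi_{s'})$ is symmetric. Its integral over $\Omega_k$ is thus at most $1/k!$ times its integral over the cube. This gives

$$|m_k-\tilde m_k|([0,t))\le c_k\frac{\|Q\|_L^{k-1}}{(k-1)!}\int_0^\pi g(x)|p(x)|\,dx. \tag{14}$$

The density of $G_k$ vanishes to the left of $T$, and $T\ge\tau(\xi_s)$. So (13) holds with $g=(t-\tau)_+$ and $c_k=K\pi^{k-2}/2$. For this $g$, we have $\int g|p|=\int_0^tM$. The term containing $G_1'$ is also bounded by a multiple of $\int g|p|$. Summing over $k$, we obtain (10).

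Now let $\nu=j=0$. Then $G_1'=0$ and $\widehat{\mathfrak a}_l=\widehat{\mathfrak b}_l=-2i\rho\,\widehat\chi_l$, whence

$$\widehat G_k=(-2i\rho)^2e^{i\rho T}\,\widehat\chi_{l_0}\widehat\chi_{l_1}\cdots\widehat\chi_{l_k}.$$

Thus the right-hand side of (6) is unchanged by any permutation of $l_0,\dots,l_k$. Since $k\ge2$, we may place the least of them, say $l$, in one of the middle factors. Hence $G_k$ is the convolution of $\delta_T*\chi_l$ with a measure on $[0,\infty)$ of norm at most $4\pi^{k-2}$. Consequently,

$$|G_k(\xi)|([0,t))\le2\pi^{k-2}\min\{2l,(t-T)_+\}.$$

For every $s=1,\dots,k$, we have $l_{s-1}\le\varphi(\xi_s)$ and $l_s\le\pi-\xi_s$. So $l\le d(\xi_s)$, and (13) holds with

$$c_k=2\pi^{k-2},\qquad g=\min\{2d,(t-\tau)_+\}.$$

Here $g(x)$ is the length of $(\tau(x),\sigma(x)]\cap(0,t)$. Therefore $\int g|p|=\int_0^tD$, and summing (14) gives (11). $\Box$

We now solve the main equation in the regular case. The map $\tau$ is then a bi-Lipschitz bijection of $[0,\pi]$ onto $[0,\tau(\pi)]$. Define $f$ and $\theta$ by

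$$q(x)=\tau'(x)f(\tau(x)),\qquad\theta(x+\varphi(x))=\tau(x). \tag{15}$$

The correspondence $q\mapsto f$ is an isomorphism of $L_2(0,\pi)$ onto $L_2(0,\tau(\pi))$. By (2),

$$\theta(t)\le t,\qquad0<\theta'(t)\le\kappa:=\frac{1-c}{1+c}<1\quad\text{a.e.}$$

Moreover, $2\pi-x-\varphi(x)\ge\tau(\pi)$ for all $x$. On the interval $(0,\tau(\pi))$, equation (9) therefore takes the form

$$w=f-(-1)^\nu\Theta f+{\cal N}(f),\qquad\Theta f(t):=\theta'(t)f(\theta(t)), \tag{16}$$

where $w=w_q$ and ${\cal N}(f)$ is the density of $N(q)$.

**Theorem 6.** *For every $w\in L_2(0,\tau(\pi))$, equation (16) has a unique solution $f\in L_2(0,\tau(\pi))$. It is the limit of successive approximations starting from zero. The map $w\mapsto f$ is Lipschitz continuous on every ball.*

*Proof.* We use the equivalent norms $\|f\|_\gamma=\|e^{-\gamma t}f\|_{L_2}$, $\gamma>0$. Since $\theta(t)\le t$,

$$\|\Theta f\|_\gamma^2\le\kappa\int_0^{\tau(\pi)}e^{-2\gamma\theta(t)}|f(\theta(t))|^2\theta'(t)\,dt\le\kappa\|f\|_\gamma^2.$$

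For $k\ge2$, the density of $G_k$ is bounded by $2\pi^{k-2}$ and vanishes for $t<T$. Use (12), symmetrize as before, and pass to the variables $\tau(\xi_s)$. With $\bar f=\max\{|f|,|\tilde f|\}$ and convolutions taken over $(0,t)$, we get

$$|{\cal N}(f)-{\cal N}(\tilde f)|\le\sum_{k\ge2}\frac{2\pi^{k-2}}{(k-1)!}\;1*|f-\tilde f|*\bar f^{\,*(k-1)}.$$

Let $\|f\|_\gamma,\|\tilde f\|_\gamma\le R$. Then $\|e^{-\gamma t}\bar f\|_L\le2\sqrt\pi R$, and also $\|e^{-\gamma t}\|_L\le1/\gamma$. Young's inequality yields

$$\|{\cal N}(f)-{\cal N}(\tilde f)\|_\gamma\le\frac{2}{\pi\gamma}\exp(2\pi^{3/2}R)\,\|f-\tilde f\|_\gamma. \tag{17}$$

Put $\beta=1-\sqrt\kappa$. Take any $R\ge2\|w\|_{L_2}/\beta$, and choose $\gamma=\gamma(R)$ so that the constant in (17) is at most $\beta/2$. On the ball $\|f\|_\gamma\le R$, the map

$$f\mapsto w+(-1)^\nu\Theta f-{\cal N}(f)$$

has Lipschitz constant at most $1-\beta/2$. It sends zero to $w$, so it maps the ball into itself and has exactly one fixed point there. Any two solutions of (16) lie in such a ball for large $R$, so the solution is unique.

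Finally, if $\|w\|_{L_2},\|\tilde w\|_{L_2}\le\beta R/2$, the corresponding solutions satisfy $\|f-\tilde f\|_\gamma\le2\beta^{-1}\|w-\tilde w\|_\gamma$. $\Box$

## 4. Proofs of Theorems 2 and 3

Suppose that ${\cal L}_{\nu,j}(q)$ and ${\cal L}_{\nu,j}(\tilde q)$ have the same spectrum. By Lemma 2 and (9),

$$\tau_*p=\sigma_*(\epsilon p)-\big(N(q)-N(\tilde q)\big)\quad\text{on }[0,\pi).$$

In both theorems, $\tau$ is injective on a Borel set of full measure. An injective Borel map has a Borel image and a Borel inverse [19, Corollary 15.2]. So no cancellation occurs in $\tau_*p$, that is, $|\tau_*p|([0,t))=M(t)$. On the other hand,

$$|\sigma_*(\epsilon p)|([0,t))\le\int_{\{\sigma<t\}}|p(x)|\,dx=M(t)-D(t).$$

Consequently,

$$D(t)\le|N(q)-N(\tilde q)|([0,t)),\qquad0\le t\le\pi. \tag{18}$$

*Proof of Theorem 2.* By (11) and (18), the bounded nonnegative function $D$ satisfies $D(t)\le C\int_0^tD$. Gronwall's lemma gives $D=0$ on $[0,\pi]$. Hence

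$$2\int_0^\pi d(x)|p(x)|\,dx=\int_0^\pi D(t)\,dt=0.$$

Since $d>0$ a.e., we conclude that $p=0$ a.e. $\Box$

*Proof of Theorem 3.* Fix $b\in(0,\pi)$ and let $t\le\tau(b)$. If $\sigma(x)<t$, then $x<b$. For such $x$,

$$d(x)\ge\min\{cx,\pi-b\}\ge c_1\tau(x),\qquad c_1:=\min\{c,1-b/\pi\}.$$

It follows that $\tau(x)<\kappa_1t$, where $\kappa_1=(1+2c_1)^{-1}<1$. Thus $M(t)-D(t)\le M(\kappa_1t)$, and (10) together with (18) gives

$$M(t)\le M(\kappa_1t)+C\int_0^tM(z)\,dz.$$

The function $M$ is nondecreasing, so $\int_0^{\kappa_1^nt}M\le\kappa_1^n\int_0^tM$. Also $M(+0)=0$. Iterating the last inequality, we obtain

$$M(t)\le\frac C{1-\kappa_1}\int_0^tM(z)\,dz,\qquad0\le t\le\tau(b).$$

By Gronwall's lemma, $M(\tau(b))=0$. This means that $p=0$ a.e. on $(0,b)$, and $b<\pi$ was arbitrary. $\Box$

## 5. Estimates for the infinite products

Here we consider the regular case. The next lemma is of the same kind as Buterin's stability theorem for sine-type functions [17]. We give a direct proof.

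**Lemma 4.** *For every sequence $\Lambda$ of the form (3), there is $w_\Lambda\in L_2(0,2\pi)$ such that*

$${\cal F}(\Delta_\Lambda-\Delta^0)(\rho)=\int_0^{2\pi}w_\Lambda(t)e^{i\rho t}\,dt. \tag{19}$$

*If $\|\Lambda-\Lambda^0\|_{l_2}\le r$ and $\|\tilde\Lambda-\Lambda^0\|_{l_2}\le r$, then*

$$\|w_\Lambda-w_{\tilde\Lambda}\|_{L_2}\le C_r\|\Lambda-\tilde\Lambda\|_{l_2}. \tag{20}$$

*If $\Lambda$ is the spectrum of ${\cal L}_{\nu,j}(q)$, then $\Delta_\Lambda=\Delta(\,\cdot\,;q)$.*

*Proof.* Consider the set

$$\Gamma=\{\rho:\ |\rho|\ge1,\ |\rho\pm\rho_n^0|\ge1/8\ \text{for all }n\}.$$

One of the numbers $|\rho\pm\rho_n^0|$ is at least $|\rho|$. Hence $\sum_n|\lambda_n^0-\rho^2|^{-2}\le C|\rho|^{-2}$ on $\Gamma$.

Put $z_n=(\lambda_n-\lambda_n^0)/(\lambda_n^0-\rho^2)$ and $\varepsilon=\|\Lambda-\tilde\Lambda\|_{l_2}$. On $\Gamma$, the Cauchy–Schwarz inequality gives

$$\sum_n(|z_n|+|\tilde z_n|)\le\frac{Cr}{|\rho|},\qquad\sum_n|z_n-\tilde z_n|\le\frac{C\varepsilon}{|\rho|}. \tag{21}$$

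In the identity

$$\prod_n(1+z_n)-\prod_n(1+\tilde z_n)=\sum_n(z_n-\tilde z_n)\prod_{s<n}(1+\tilde z_s)\prod_{s>n}(1+z_s),$$

the coefficient of each $z_n-\tilde z_n$ differs from $1$ by at most $C_r/|\rho|$. So the entire function $F={\cal F}(\Delta_\Lambda-\Delta_{\tilde\Lambda})$ satisfies on $\Gamma$

$$F(\rho)=-i\big(1-(-1)^{\nu+j}e^{2i\rho\pi}\big)\Big[\sum_n(\lambda_n-\tilde\lambda_n)\Big(\frac1{\rho_n^0-\rho}-\frac1{\rho_n^0+\rho}\Big)+E(\rho)\Big],$$

where $|E(\rho)|\le C_r\varepsilon/|\rho|$. The bracket is bounded on $\Gamma$. By the maximum principle, $e^{-i\rho\pi}F(\rho)$ has exponential type at most $\pi$.

On the line $\operatorname{Im}\rho=1$, we have

$$\sum_n\frac{\lambda_n-\tilde\lambda_n}{\rho\pm\rho_n^0}=-i\int_0^\infty e^{i\rho t}\sum_n(\lambda_n-\tilde\lambda_n)e^{\pm i\rho_n^0t}\,dt.$$

Apply Plancherel's theorem, and then Parseval's identity on each interval of length $2\pi$. They show that these sums have $L_2$-norms at most $C\varepsilon$ on the line. Hence the $L_2$-norm of $F$ there is at most $C_r\varepsilon$.

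By the Paley–Wiener theorem, $F$ is the Fourier transform of a function in $L_2(0,2\pi)$ of norm at most $C_r\varepsilon$. Taking $\tilde\Lambda=\Lambda^0$ gives (19), and the general case gives (20).

Finally, $\Delta_\Lambda$ has order at most $1/2$ and zeros $\lambda_n$. By (21), $\Delta_\Lambda/\Delta^0\to1$ as $\lambda\to-\infty$. The last assertion now follows as in Lemma 2. $\Box$

## 6. Solvability, stability and reconstruction

*Proof of Theorem 4.* Let $\Lambda$ have the form (3), and let $q\in L_2(0,\pi)$. By (8) and (19),

$$4(-i\rho)^{2-\nu-j}\big(\Delta_\Lambda(\rho^2)-\Delta(\rho^2;q)\big)=\int_0^{2\pi}(w_\Lambda-w_q)(t)\,e^{i\rho(t-\pi)}\,dt. \tag{22}$$

The left-hand side is an even or an odd function of $\rho$. So $w_\Lambda-w_q$ is even or odd about $t=\pi$.

Note that $\varphi(\pi)=\pi-\tau(\pi)$. By the Paley–Wiener theorem, the type of (22) is at most $\varphi(\pi)$ exactly when $w_\Lambda=w_q$ a.e. on $(0,\tau(\pi))$. This means that the function $f$ in (15) solves (16) with $w=w_\Lambda$. Theorem 6 now gives (i).

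If $\Lambda$ is the spectrum of ${\cal L}_{\nu,j}(q)$, then (3) holds by Theorem 1, and $\Delta_\Lambda=\Delta(\,\cdot\,;q)$ by Lemma 4. Hence $q=q_\Lambda$ by (i). Conversely, if $\Delta_\Lambda=\Delta(\,\cdot\,;q_\Lambda)$, then $\Lambda$ is the spectrum of ${\cal L}_{\nu,j}(q_\Lambda)$. $\Box$

*Proof of Theorem 5.* The map $\Lambda\mapsto q_\Lambda$ is the composition of $\Lambda\mapsto w_\Lambda|_{(0,\tau(\pi))}$, the solution map of (16), and the isomorphism (15). The first two maps are Lipschitz continuous on balls by (20) and Theorem 6. $\Box$

These proofs lead to the following procedure in the regular case.

**Algorithm 1.** *Let the spectrum $\Lambda$ be given.*

*(i) Form $\Delta_\Lambda$ by (4).*

*(ii) Compute $w_\Lambda(t)=\frac1{2\pi}\sum_{n\in\mathbb Z}{\cal F}(\Delta_\Lambda-\Delta^0)(n)\,e^{-int}$.*

*(iii) Solve (16) with $w=w_\Lambda$ on $(0,\tau(\pi))$ by successive approximations.*

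*(iv) Put $q(x)=\tau'(x)f(\tau(x))$.*

**Remark 1.** Step (iii) does not use $w_\Lambda$ on $(\tau(\pi),\pi)$. By (22), the vanishing condition in Theorem 4(ii) says precisely that $w_\Lambda=w_{q_\Lambda}$ on this remaining interval. Unlike the criterion of [9] for large constant delays, it can be checked only after the main equation has been solved.

## Appendix A

Let $\mu\ge2$ be an integer and let $\varphi$ be regular. In $L_2(0,\pi)$, consider the operator

$$(-1)^\mu y^{(2\mu)}(x)+q(x)y(\varphi(x)),\qquad y^{(2s)}(0)=y^{(2s)}(\pi)=0,\quad s=0,\dots,\mu-1. \tag{23}$$

For $\varphi(x)=\alpha x$, this is the operator of [14] up to scaling. The next theorem needs no smallness, but it assumes that the potential is known near zero. We do not know whether this assumption can be removed for $\mu\ge2$.

**Theorem A.** *Let $q,\tilde q\in L_2(0,\pi)$ coincide a.e. in an arbitrarily small right neighborhood of zero. If the corresponding operators (23) have the same eigenvalues with the same algebraic multiplicities, then $q=\tilde q$ a.e. on $(0,\pi)$.*

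*Proof.* Put $\lambda=\rho^{2\mu}$, where $\arg\rho=\pi/(4\mu)$ and $\eta:=\operatorname{Im}\rho\to+\infty$. Let $R_q(\lambda)$ be the resolvent of (23), and put $R=R_0$ and $By=q\cdot(y\circ\varphi)$.

Expansion in the functions $\sin nx$ shows that $R$ and $BR$ are of trace class. It also bounds the trace norm of $BR$ by $C\sum_n|n^{2\mu}-\lambda|^{-1}$, which tends to zero. So the function

$$L(\lambda)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\operatorname{tr}(BR)^k$$

is defined for large $\eta$, tends to zero, and satisfies $L'=\operatorname{tr}(R-R_q)$. By Lidskii's theorem, the trace of a trace-class operator is the sum of its eigenvalues [20]. Hence the spectrum determines $L'$, and $L=\tilde L$ for large $\eta$.

Put $\rho_s=\rho e^{i\pi s/\mu}$. Partial fractions show that the kernel of $R$ is

$${\cal G}(x,\xi)=\frac i{2\mu\lambda}\sum_{s=0}^{\mu-1}\rho_se^{i\rho_s|x-\xi|}\,\frac{(1-e^{2i\rho_s\min\{x,\xi\}})(1-e^{2i\rho_s(\pi-\max\{x,\xi\})})}{1-e^{2i\rho_s\pi}}. \tag{24}$$

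For $s\ge1$, we have $\operatorname{Im}\rho_s\ge(1+c_2)\eta$ with some $c_2>0$. In particular, $|{\cal G}(x,\xi)|\le C|\rho|^{1-2\mu}e^{-\eta|x-\xi|}$. With $\xi_0:=\xi_k$,

$$\operatorname{tr}(BR)^k=\int_{(0,\pi)^k}\prod_{s=1}^kq(\xi_s)\,{\cal G}(\varphi(\xi_s),\xi_{s-1})\,d\xi.$$

Let $(0,b)$ be the largest interval on which $p=q-\tilde q$ vanishes a.e. Then $b>0$. Suppose that $b<\pi$. Only points $\xi$ with some coordinate greater than $b$ contribute to $L-\tilde L$.

For $k\ge2$, we estimate $\ell:=\sum_s|\varphi(\xi_s)-\xi_{s-1}|$ at such a point. Put $b_1=\varphi(b)/2$. If another coordinate is at least $b_1$, then

$$\ell\ge\sum_s\tau(\xi_s)\ge\tau(b)+\tau(b_1).$$

Otherwise, the two terms of $\ell$ that contain the large coordinate give

$$\ell\ge(\varphi(b)-b_1)+(b-b_1)=\tau(b)+\varphi(b).$$

So the terms with $k\ge2$ contribute $O(e^{-\eta t_0})$ in total, with some $t_0>\tau(b)$.

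Now consider $k=1$. For $\xi>b$, we have

$$\tau(\xi)+2\varphi(\xi)\ge\tau(b)+2\varphi(b),\qquad\tau(\xi)+2(\pi-\xi)\ge\tau(\pi).$$

Decreasing $t_0>\tau(b)$ if necessary, we obtain from (24), uniformly in $\xi>b$,

$${\cal G}(\varphi(\xi),\xi)=\frac{i}{2\mu}\rho^{1-2\mu}e^{i\rho\tau(\xi)}+O(e^{-\eta t_0}).$$

Let $f$ be the density of $\tau_*p$, and fix $t_1$ with $\tau(b)<t_1<\min\{t_0,\tau(\pi)\}$. The identity $L=\tilde L$ now implies that

$$Z(\rho):=\int_{\tau(b)}^{t_1}f(t)e^{i\rho(t-t_1)}\,dt$$

is bounded on our ray. We finish by a standard argument (cf. [18]). The function $Z$ has exponential type and is also bounded for $\operatorname{Im}\rho\le0$. By the Phragmén–Lindelöf and Liouville theorems, it is constant, and by the Riemann–Lebesgue lemma it is zero. Thus $f=0$ a.e. on $(\tau(b),t_1)$, which contradicts the choice of $b$. $\Box$

## Appendix B

Consider the constant delay, that is, $\varphi(x)=\max\{x-a,0\}$ and $q=0$ on $(0,a)$. The counterexamples in [6–8] concern two spectra and depend on the condition at zero, which is of Dirichlet or Neumann type. In [7], it was asked how smooth such potentials can be. We give one infinitely smooth family that serves for all boundary conditions at once. It uses the arrangement of intervals from [6, 7], with a reflection symmetry added.

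Let $0<a<2\pi/5$ and $0<\ell\le\min\{a/2,\pi-5a/2\}$. Take a real function $e\in C^\infty(\mathbb R)$ supported in $(0,\ell/2)$ with $\int e=1$. For $z\in\mathbb C$, put

$$q_z(x)=e'(x-a)+z\,e\Big(x-\frac{3a}2\Big)-z\,e(2a+\ell-x)+e'\Big(\frac{5a}2+\ell-x\Big).$$

These functions are pairwise different, and they are real for real $z$. Let $C(x,\lambda)$ and $S(x,\lambda)$ be the solutions of (1) with the initial data $(1,0)$ and $(0,1)$ at zero.

**Theorem B.** *For $q=q_z$, the functions $C(\pi,\lambda)$, $C'(\pi,\lambda)$, $S(\pi,\lambda)$ and $S'(\pi,\lambda)$ do not depend on $z$. Hence neither does the spectrum of any problem for (1) with linear boundary conditions at $0$ and $\pi$, separated or not.*

*Proof.* The characteristic determinant of any such problem is a polynomial in these four functions. They are themselves the characteristic functions of the problems ${\cal L}_{\nu,j}(q)$ with $h=H=0$.

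For $\iota,\iota'\in\{0,1\}$, let $m^{\iota\iota'}$ be obtained from (7) by replacing $\mathfrak a_{l_0}$ and $\mathfrak b_{l_k}$ in (6) with $\delta_{2\iota l_0}$ and $\delta_{2\iota'l_k}$. Then

$$m=m^{00}-(-1)^\nu m^{10}-(-1)^jm^{01}+(-1)^{\nu+j}m^{11}.$$

The reflection $t\mapsto2\pi-t$ takes $m^{00}$ to $m^{11}$ and $m^{10}$ to $m^{01}$. So it suffices to treat $m^{00}$ and $m^{10}$. The support of $q_z$ lies in an interval of length at most $2a$. Hence only the terms with $k=1,2$ are present.

The measure $m^{00}$ consists of the atom $\big(\int q_z\big)\delta_a$ and the density

$$\frac12\iint_{\xi_2-\xi_1>t/2}q_z(\xi_1)q_z(\xi_2)\,d\xi_1\,d\xi_2,\qquad t>2a.$$

Both are unchanged when the potential is reflected. Since $q_z(7a/2+\ell-x)=q_{-z}(x)$, the measure $m^{00}$ is even in $z$. The coefficient of $z$ in $q_z$ is supported in an interval of length at most $a$, so $m^{00}$ contains no term with $z^2$. Being affine and even in $z$, it is constant.

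The density of $m^{10}$ at the point $t=2x-a$ is one half of

$$q_z(x)+\int_{-\infty}^{x-a/2}q_z(\xi)\,d\xi\int_{x+a/2}^\infty q_z(\xi)\,d\xi=q_z(x)-P\Big(x-\frac a2\Big)P\Big(x+\frac a2\Big). \tag{25}$$

Here we used $\int q_z=0$ and put

$$P(x):=\int_{-\infty}^xq_z(\xi)\,d\xi=e(x-a)+zW(x)-e\Big(\frac{5a}2+\ell-x\Big).$$

The function $W$ is supported in $(3a/2,\,2a+\ell)$ and equals $1$ on $[3a/2+\ell/2,\,2a+\ell/2]$. Comparing supports, we see that only two of the nine products in $P(x-a/2)P(x+a/2)$ survive:

$$e\Big(x-\frac{3a}2\Big)\cdot zW\Big(x+\frac a2\Big)=z\,e\Big(x-\frac{3a}2\Big),$$

$$-zW\Big(x-\frac a2\Big)\cdot e(2a+\ell-x)=-z\,e(2a+\ell-x).$$

Their sum is $q_z(x)-q_0(x)$. Hence (25) equals $q_0(x)$ for every $z$. $\Box$

Together with [3, 4], Theorem B shows that the spectra of all two-point problems determine every square-integrable potential if and only if $a\ge2\pi/5$. Thus further spectra cannot lower the known threshold for a constant delay, whereas for an injective delay one spectrum is enough.
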